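\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\numberwithin{equation}{section}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\vphi}{\varphi}

\title{A short proof that the Calabi flow extends\\
on K\"ahler surfaces with bounded Sobolev constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

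\begin{document}
\maketitle

\begin{abstract}
Li, Wang, and Zheng showed that a Calabi flow on a compact K\"ahler surface has no finite-time singularity as long as its Sobolev constants stay bounded. We give a short proof. The ALE bubbles of Chen and He are ruled out by the Schwarz lemma and by Stokes' formula for anti-self-dual forms, with no appeal to the compactification or the classification of ALE spaces.
\end{abstract}

\begingroup
\small
\tableofcontents
\endgroup

\section{Introduction}

The Calabi flow was proposed in \cite{Calabi} as a way of deforming a K\"ahler metric, within its class, towards an extremal metric. The purpose of this paper is to simplify the proof of an extension theorem for this flow in complex dimension two.

Fix a compact connected K\"ahler surface $(M,J,\omega)$, and put
\[
 \cH_\omega=\{\vphi\in C^\infty(M,\R):\omega_\vphi=\omega+i\partial\bar\partial\vphi>0\},
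 \qquad V=\int_M\omega^2,\qquad d\mu_\vphi=V^{-1}\omega_\vphi^2 .
\]
The scalar curvature $R_\vphi$ of $\omega_\vphi$ has a mean value $\underline R$ which is the same for all $\vphi$. The Calabi flow is the equation
\begin{equation}\label{eq:flow}
 \partial_t\vphi=R_\vphi-\underline R,\qquad \vphi(0)=\vphi_0\in\cH_\omega,
\end{equation}
and it never increases the Calabi energy $\cC(\vphi)=\int_M(R_\vphi-\underline R)^2\,d\mu_\vphi$. Much of the work on \eqref{eq:flow} has been guided by the following conjecture, see \cite[Section~1]{ChenHe}.

\begin{conjecture}[X.~X.~Chen]\label{conj}
No Calabi flow on a compact K\"ahler manifold becomes singular in finite time.
\end{conjecture}

This fails in high dimensions, by a recent example on $\mathbb{CP}^{10}$ \cite{OpenAI}. In the positive direction, the flow can be continued if the Ricci curvature is bounded (Chen and He \cite{ChenHeContinuation}), or if the scalar curvature is bounded in $L^p$ with $p$ larger than the complex dimension (Li, Zhang, and Zheng \cite{LZZ}). On surfaces with bounded Sobolev constants, Chen and He \cite{ChenHe} showed that any singularity produces a scalar-flat K\"ahler asymptotically locally Euclidean (ALE) bubble. W.~He \cite{He} excluded these bubbles for flows that stay uniformly equivalent to a fixed metric. Li, Wang, and Zheng \cite{LWZ} excluded them in finite time with no further hypothesis. We give a new proof of their theorem, in which $C_S$ is the Sobolev constant of Definition~\ref{def:Sobolev}.

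\begin{theorem}[Li--Wang--Zheng]\label{thm:main}
Let $T<\infty$, and let $\vphi(t)$, $0\le t<T$, be a Calabi flow on a compact K\"ahler surface with
\[
 \sup_{0\le t<T}C_S(\vphi(t))<\infty .
\]
Then $\vphi(t)$ continues as a smooth solution of \eqref{eq:flow} beyond time $T$.
\end{theorem}

\begin{remark}
Chen, Li, Wang, and Zheng \cite{CLWZ} have since proved Conjecture~\ref{conj} for all K\"ahler surfaces. Their argument, which takes about fifty pages, improves the $L^2$ bound on the scalar curvature by a logarithmic factor and then bounds $\tr_{\omega_\vphi}\omega$ and the volume ratio uniformly. We estimate the same trace, but we need only a weak bound, for which the $L^2$ information is enough.
\end{remark}

Our plan is that of \cite{LWZ}: show that the core of a bubble lies in a coordinate chart of $M$, and then show that such a bubble is flat. In \cite{LWZ}, the first step uses a uniform bound on the potentials, weak limits of plurisubharmonic functions, the compactification theorem for ALE K\"ahler manifolds \cite{HRS}, and $\varepsilon$-regularity for harmonic maps. The second uses the torsion in the homology of the boundary of the core, $L^2$ Hodge theory \cite{HHM}, the decay theorem of \cite{BKN}, and the classification of Ricci-flat K\"ahler ALE surfaces \cite{Kronheimer,Suvaina,Wright}. None of these is needed here.

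For the first step, the Chern--Lu inequality makes $\log\tr_{\omega_\vphi}\omega$, corrected by a multiple of $\vphi$, a subsolution of a Poisson equation whose right-hand side is bounded in $L^2$. This exponent is critical in real dimension four, and the maximum principle then fails only by the square root of a logarithm. If $Q$ is the maximum of the curvature, we get
\[
 \omega\le e^{C\sqrt{\log Q}}\,\omega_\vphi .
\]
The core of a bubble has size $O(Q^{-1/2})$ for $\omega_\vphi$, so it is small for $\omega$ as well.

For the second step, we observe that a holomorphic chart trivialises the canonical bundle of the bubble, besides forcing its real cohomology to vanish. Stokes' formula shows that an exact anti-self-dual form on an ALE space vanishes if it decays at any polynomial rate. Applied to the Ricci form, this shows that the bubble is Ricci-flat, hence hyperk\"ahler. Applied to forms built from the Hessian of a solution of $\Delta u=4$, it shows that $\nabla^2u$ equals the metric, so the bubble is flat.

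As in \cite{LWZ}, we take as given the blow-up and extension theorems of Chen and He, the decay rate of Tian and Viaclovsky, and the distance comparison of Darvas. We also use two standard facts, the Chern--Lu inequality and the solvability of the Poisson equation on ALE spaces. No result of \cite{LWZ} or \cite{CLWZ} is used.

Section~\ref{sec:prelim} contains the notation and the background results. The two steps are carried out in Section~\ref{sec:estimates}, where the sources of the individual ideas are indicated. They are put together in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The Riemannian metrics of $\omega$ and $\omega_\vphi$ are written $g$ and $g_\vphi$. We put $\Delta_\vphi=\tr_{\omega_\vphi}i\partial\bar\partial$, so that the Laplace--Beltrami operator of $g_\vphi$ is $\Delta^\R_\vphi=2\Delta_\vphi$. The norm of $L^p(\mu_\vphi)$ is written $\|\cdot\|_p$, and $d\mu_0=V^{-1}\omega^2$. If $\lambda_1,\lambda_2$ are the eigenvalues of the Ricci form $\Ric_\vphi$ with respect to $\omega_\vphi$, then $R_\vphi=\lambda_1+\lambda_2$ and $|\Ric_\vphi|^2=\lambda_1^2+\lambda_2^2$.

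\begin{definition}\label{def:Sobolev}
The Sobolev constant $C_S(\vphi)$ is the smallest number such that
\[
 \|f\|_4^2\le C_S(\vphi)\bigl(\|\nabla f\|_2^2+\|f\|_2^2\bigr)
 \qquad\text{for all } f\in W^{1,2}(M,g_\vphi).
\]
\end{definition}

K\"ahler surfaces carry the complex orientation. The anti-self-dual two-forms are then the real primitive $(1,1)$-forms. The self-dual ones are spanned by the K\"ahler form and the real parts of $(2,0)$-forms.

\subsection{The Calabi energy and the Mabuchi distance}

Since $2\Ric_\vphi\wedge\Ric_\vphi=(R_\vphi^2-|\Ric_\vphi|^2)\,\omega_\vphi^2$ and $[\Ric_\vphi]=2\pi c_1(M)$, we have
\begin{equation}\label{eq:Ricci}
 \|\Ric_\vphi\|_2^2=\cC(\vphi)+\underline R^2-8\pi^2V^{-1}c_1(M)^2 .
\end{equation}
The Mabuchi distance $d_2$ on $\cH_\omega$ is the path distance for which a curve $\vphi(t)$ has speed $\|\partial_t\vphi\|_2$. A Calabi flow has speed $\sqrt{\cC(\vphi(t))}$, so it satisfies
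\begin{equation}\label{eq:length}
 \cC(\vphi(t))\le\cC(\vphi_0),\qquad
 d_2(0,\vphi(t))\le d_2(0,\vphi_0)+t\sqrt{\cC(\vphi_0)} .
\end{equation}
Following \cite{LWZ}, we exploit this through the inequality of Darvas \cite[Theorem~3]{Darvas}: there is a constant $C$ such that
\begin{equation}\label{eq:Darvas}
 \|\vphi\|_{L^2(\mu_0)}+\|\vphi\|_{L^2(\mu_\vphi)}\le C\,d_2(0,\vphi)
 \qquad\text{for all }\vphi\in\cH_\omega .
\end{equation}

\subsection{ALE bubbles}

\begin{definition}\label{def:ALE}
A complete connected oriented Riemannian four-manifold $(X,h)$ is ALE if the complement of a compact set is diffeomorphic to $\{x\in\R^4:|x|>r_0\}/\Gamma$, where $\Gamma\subset SO(4)$ is finite and acts freely on $S^3$, and if in these coordinates
\[
 \partial^k(h_{ab}-\delta_{ab})=O(r^{-\tau-k}),\qquad r=|x|,\quad k\ge0,
\]
for some $\tau\in(0,1)$.
\end{definition}

For $\rho>r_0$ we write $X_\rho=X\setminus\{r>\rho\}$ and $S_\rho=\partial X_\rho\cong S^3/\Gamma$. The compact core $X_\rho$ is a deformation retract of $X$.

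\begin{theorem}[Chen--He]\label{thm:CH}
Let $\vphi(t)$, $0\le t<T<\infty$, be a Calabi flow on a compact K\"ahler surface.
\begin{enumerate}
\item[\textup{(i)}] If the curvature is bounded on $M\times[0,T)$, the flow extends smoothly beyond $T$.
\item[\textup{(ii)}] Suppose that the curvature is unbounded and that $C_S(\vphi(t))$ is bounded. Then there are times $t_i\to T$ with $Q_i=\max_M|\Rm(g_{\vphi(t_i)})|\to\infty$, a nonflat scalar-flat K\"ahler ALE surface $(X,h,J_\infty)$, open sets $U_i$ exhausting $X$, and embeddings $F_i:U_i\to M$ such that
\[
 Q_i\,F_i^*g_{\vphi(t_i)}\to h,\qquad F_i^*J\to J_\infty
 \qquad\text{smoothly on compact sets.}
\]
\end{enumerate}
\end{theorem}

Part (i) is contained in \cite[Theorem~1.5]{ChenHeContinuation}. Part (ii), including the fact that $X$ has one end, is \cite[Theorem~1.1 and Section~4]{ChenHe}. It is shown there that $X$ has $L^2$ curvature and satisfies the Euclidean Sobolev inequality. For complete noncompact scalar-flat anti-self-dual four-manifolds with these two properties, the decay in Definition~\ref{def:ALE} is due to Tian and Viaclovsky, see \cite[Theorem~1.3]{TV1} and \cite[Theorem~5.1]{TV2}. We call $X$ the bubble.

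We shall solve one linear equation on $X$. The next statement is \cite[Theorem~2.11]{ConlonHein} for the link $S^3/\Gamma$, whose exceptional weights are all integers.

\begin{lemma}\label{lem:Poisson}
Let $(X,h)$ be ALE and let $0<\tau<1$. If $f\in C^\infty(X)$ satisfies $|f|+r|\nabla f|=O(r^{-\tau})$, then $\Delta^\R_hv=f$ has a smooth solution with $|\nabla^kv|=O(r^{2-\tau-k})$ for $k=0,1,2$.
\end{lemma}

\section{Estimates}\label{sec:estimates}

\subsection{A Schwarz lemma estimate}

We begin with an inequality of the type found by Brezis and Gallouet \cite{BG}. Its first step is Nash's heat kernel bound \cite{Nash}.

\begin{lemma}\label{lem:log}
Let $\vphi\in\cH_\omega$ with $C_S(\vphi)\le B$. Suppose that $w$ is smooth, $f$ is continuous, and
\[
 \Delta^\R_\vphi w\ge-f,\qquad 0\le f\le N,
\]
for a constant $N\ge1$. Then, with $w_+=\max\{w,0\}$,
\[
 \sup_Mw\le1+2eB\bigl(\|w_+\|_2+\|f\|_2\sqrt{\log N}\bigr).
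\]
\end{lemma}

\begin{proof}
Fix $x\in M$, and let $p_s=p_s(x,\cdot)$ be the heat kernel of $\Delta^\R_\vphi$ with respect to $\mu_\vphi$. It is positive and has integral one.

\textbf{Step 1: The heat kernel.}
The H\"older and Sobolev inequalities give
\[
 \|p_s\|_2^3\le\|p_s\|_4^2\,\|p_s\|_1\le B\bigl(\|\nabla p_s\|_2^2+\|p_s\|_2^2\bigr).
\]
Hence $y(s)=e^{-s}\|p_s\|_2$ satisfies
\[
 y'=-e^{-s}\,\frac{\|\nabla p_s\|_2^2+\|p_s\|_2^2}{\|p_s\|_2}\le-\frac{y^2}{B}.
\]
It follows that $y(s)\le B/s$, so $\|p_s\|_2\le eB/s$ for $0<s\le1$. Put $G=\int_{1/N}^1p_s\,ds$. By the semigroup law, $\int_Mp_sp_{s'}\,d\mu_\vphi=\|p_{(s+s')/2}\|_2^2$. Therefore
\[
 \|G\|_2^2\le\int_{1/N}^1\int_{1/N}^1\frac{(2eB)^2}{(s+s')^2}\,ds'\,ds\le(2eB)^2\log N .
\]

\textbf{Step 2: The representation formula.}
We have
\[
 w(x)=\int_Mp_1w\,d\mu_\vphi-\int_0^1\!\int_Mp_s\,\Delta^\R_\vphi w\,d\mu_\vphi\,ds
 \le eB\|w_+\|_2+\int_0^1\!\int_Mp_sf\,d\mu_\vphi\,ds .
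\]
In the last integral, the times $s\le1/N$ contribute at most $1$, and the remaining times contribute at most $\|G\|_2\|f\|_2$.
\end{proof}

\begin{proposition}\label{prop:Schwarz}
Let $\vphi\in\cH_\omega$, and suppose that $C_S(\vphi)$, $\cC(\vphi)$ and $d_2(0,\vphi)$ are at most $B$. If $|\Rm(g_\vphi)|\le Q$ with $Q\ge2$, then
\[
 g\le e^{C\sqrt{\log Q}}\,g_\vphi ,
\]
where $C$ depends only on $(M,J,\omega)$ and $B$.
\end{proposition}

\begin{proof}
Let $\eta=\tr_{\omega_\vphi}\omega$, so that $g\le\eta\,g_\vphi$. The Chern--Lu inequality for the identity map $(M,\omega_\vphi)\to(M,\omega)$, see \cite{Lu} or \cite[Section~7]{JMR}, is the pointwise estimate
\[
 \Delta_\vphi\log\eta\ge-|\Ric_\vphi|-A\eta ,
\]
where $A\ge0$ depends only on the bisectional curvature of $\omega$. As usual, the last term is removed by means of the identity $\Delta_\vphi\vphi=2-\eta$. The function $w=\log\eta-A\vphi$ satisfies
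\[
 \Delta^\R_\vphi w\ge-f,\qquad f=2|\Ric_\vphi|+4A .
\]
Here $f\le CQ$, and $\|f\|_2\le C$ by \eqref{eq:Ricci}. Since $(\log\eta)_+^2\le\eta$ and $\int_M\eta\,d\mu_\vphi=2$, inequality \eqref{eq:Darvas} gives $\|w_+\|_2\le\sqrt2+A\|\vphi\|_2\le C$. Thus $w\le C\sqrt{\log Q}$ by Lemma~\ref{lem:log}.

Finally, $\tr_\omega i\partial\bar\partial\vphi>-2$. Green's formula for the fixed metric $\omega$, together with \eqref{eq:Darvas}, therefore gives $\sup_M\vphi\le\int_M\vphi\,d\mu_0+C\le C$. Hence $\log\eta=w+A\vphi\le C\sqrt{\log Q}$.
\end{proof}

\subsection{Localisation of the bubble}

The Mayer--Vietoris argument in the next proof is the one used in \cite{LWZ}, but we need it only with real coefficients.

\begin{lemma}\label{lem:local}
Let $X$ be the bubble of Theorem~\ref{thm:CH}\textup{(ii)}. Then $H^1(X;\R)=H^2(X;\R)=0$, and the canonical bundle of $X$ is trivial as a smooth complex line bundle.
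\end{lemma}

\begin{proof}
It is enough to prove both statements for a fixed core $U=X_\rho$. Since $T<\infty$, the bounds \eqref{eq:length} let us apply Proposition~\ref{prop:Schwarz} to $\vphi(t_i)$ with $B$ independent of $i$. For large $i$ we obtain
\[
 F_i^*g\le 2\,Q_i^{-1}e^{C\sqrt{\log Q_i}}\,h\qquad\text{on }U .
\]
The factor in front of $h$ tends to zero, and $U$ is compact and connected, so the $g$-diameter of $F_i(U)$ tends to zero. As $M$ is compact, $F_i(U)$ lies in a holomorphic coordinate chart $(z^1,z^2)$ once $i$ is large.

In particular, $U$ embeds smoothly in $\R^4$. Let $W$ be the closure of its complement. In the Mayer--Vietoris sequence
\[
 H^k(\R^4;\R)\longrightarrow H^k(U;\R)\oplus H^k(W;\R)\longrightarrow H^k(S^3/\Gamma;\R),
\]
the outer terms vanish for $k=1,2$. This proves the first statement.

The form $F_i^*(dz^1\wedge dz^2)$ trivialises the bundle $\Lambda^{2,0}$ of the complex structure $F_i^*J$ over $U$. Since $F_i^*J\to J_\infty$ uniformly on $U$, this bundle projects isomorphically onto the bundle $\Lambda^{2,0}$ of $J_\infty$ for large $i$. This proves the second statement.
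\end{proof}

\subsection{A vanishing lemma for anti-self-dual forms}

The next proof is an abelian version of the Chern--Simons argument for the decay of instantons, see \cite[Chapter~4]{Donaldson}. We use it to bound the growth of the energy from below. In this subsection forms are normed by $\beta\wedge*\beta=|\beta|^2\,dV$.

\begin{lemma}\label{lem:vanishing}
Let $\beta$ be a smooth exact anti-self-dual two-form on an ALE manifold $(X,h)$. If $|\beta|=O(r^{-\varepsilon})$ for some $\varepsilon\in(0,1)$, then $\beta=0$.
\end{lemma}

\begin{proof}
\textbf{Step 1: An inequality on the sphere.}
Every one-form $\theta$ on the round $S^3/\Gamma$ of radius $\rho$ satisfies the classical inequality
\begin{equation}\label{eq:helicity}
 \Bigl|\int\theta\wedge d\theta\Bigr|\le\frac\rho2\int|d\theta|^2 .
\end{equation}
To see this, rescale to $\rho=1$. Adding an exact form to $\theta$ changes neither side, so we may assume $d^*\theta=0$. Bochner's formula and the pointwise bound $|\nabla\theta|^2\ge\frac12|d\theta|^2$ give
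\[
 \int|d\theta|^2=\int|\nabla\theta|^2+2\int|\theta|^2\ge\frac12\int|d\theta|^2+2\int|\theta|^2 .
\]
Thus $\|\theta\|_{L^2}\le\frac12\|d\theta\|_{L^2}$, and \eqref{eq:helicity} follows from the Cauchy--Schwarz inequality.

\textbf{Step 2: Growth of the energy.}
Write $\beta=d\theta$ on $X$. By anti-self-duality and Stokes' formula,
\[
 E(\rho):=\int_{X_\rho}|\beta|^2\,dV_h=-\int_{X_\rho}\beta\wedge\beta=-\int_{S_\rho}\theta\wedge d\theta .
\]
The Hodge star exchanges the tangential and normal parts of a two-form along $S_\rho$, so the pullback of $\beta$ to $S_\rho$ has squared norm $\frac12|\beta|^2$. As $\rho\to\infty$, the metric induced on $S_\rho$ agrees with the round metric of radius $\rho$ up to a factor $1+o(1)$, and $|\nabla r|\to1$. By \eqref{eq:helicity} and the coarea formula,
\[
 E(\rho)\le\bigl(1+o(1)\bigr)\frac\rho4\int_{S_\rho}|\beta|^2=\bigl(1+o(1)\bigr)\frac\rho4\,E'(\rho).
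\]
So the nonnegative function $\rho^{\varepsilon-4}E(\rho)$ is nondecreasing for large $\rho$. It tends to zero, because the decay of $\beta$ gives $E(\rho)=O(\rho^{4-2\varepsilon})$. Hence $E(\rho)=0$ for all large $\rho$.
\end{proof}

\subsection{Flatness of the bubble}

The conclusion of Step~1 below was obtained by Wright \cite[Corollary~C]{Wright} from $L^2$ Hodge theory. The trace-free Hessian in Step~3 was studied on Ricci-flat ALE spaces by Biquard and Hein \cite{BH}, and Step~4 is a special case of a theorem of Tashiro \cite{Tashiro}.

\begin{proposition}\label{prop:flat}
Let $(X,h)$ be a scalar-flat K\"ahler ALE surface with $H^1(X;\R)=H^2(X;\R)=0$, whose canonical bundle is trivial as a smooth complex line bundle. Then $h$ is flat.
\end{proposition}

\begin{proof}
Since $H^2(X;\R)=0$, Lemma~\ref{lem:vanishing} applies to every closed anti-self-dual form which is $O(r^{-\tau})$.

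\textbf{Step 1: The Ricci form vanishes.}
The Ricci form is a closed $(1,1)$-form of size $O(r^{-2-\tau})$. It is primitive because $h$ is scalar-flat. So it is anti-self-dual, and therefore zero.

\textbf{Step 2: The metric is hyperk\"ahler.}
Choose a smooth section $\sigma$ of the canonical bundle of unit length, and write $\nabla\sigma=i\alpha\otimes\sigma$. By Step~1 this bundle is flat, so the real one-form $\alpha$ is closed. Since $H^1(X;\R)=0$, we have $\alpha=d\psi$, and $e^{-i\psi}\sigma$ is parallel. After multiplication by a constant, its real and imaginary parts complete the K\"ahler form $\omega_1$ of $h$ to a parallel orthogonal frame $\omega_1,\omega_2,\omega_3$ of self-dual forms of equal length. Thus
\[
 \omega_a=h(I_a\,\cdot,\cdot),\qquad I_1I_2=\pm I_3,
\]
where $I_1,I_2,I_3$ are parallel orthogonal complex structures inducing the given orientation.

\textbf{Step 3: A function whose Hessian is the metric.}
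Let $u_0\in C^\infty(X)$ equal $r^2/2$ near infinity. By Definition~\ref{def:ALE}, the tensor $\nabla^2u_0-h$ is $O(r^{-\tau})$ and its derivative is $O(r^{-\tau-1})$. Solve $\Delta^\R_hv=4-\Delta^\R_hu_0$ by Lemma~\ref{lem:Poisson}, and put $u=u_0+v$. The symmetric endomorphism $P=\nabla^2u-\mathrm{Id}$ then satisfies
\[
 \tr P=0,\qquad |P|=O(r^{-\tau}).
\]
For $a=1,2,3$, consider the closed form $\beta_a=\mathcal L_{\nabla u}\,\omega_a-2\omega_a$. Since $\omega_a$ is parallel,
\[
 \beta_a(\xi,\zeta)=\omega_a(P\xi,\zeta)+\omega_a(\xi,P\zeta)=h\bigl((I_aP+PI_a)\xi,\zeta\bigr).
\]
The endomorphism $I_aP+PI_a$ commutes with $I_a$, and its product with $I_a$ has trace $-2\tr P=0$. So $\beta_a$ is a primitive $(1,1)$-form for $I_a$, that is, it is anti-self-dual. It is also $O(r^{-\tau})$, and hence it vanishes.

Thus $P$ anticommutes with $I_1$, $I_2$ and $I_3$. Anticommuting with $I_1$ and $I_2$, it also commutes with $I_3=\pm I_1I_2$. Therefore $P=0$.

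\textbf{Step 4: Conclusion.}
Since $\nabla^2u=h$, the vector field $\nabla u$ grows at most linearly, so it is complete. Its time-one flow is a diffeomorphism $\Phi$ of $X$ with $\Phi^*h=e^2h$. Consequently
\[
 \sup_X|\Rm(h)|=\sup_X|\Rm(\Phi^*h)|=e^{-2}\sup_X|\Rm(h)| .
\]
The curvature of an ALE metric is bounded, so it is zero.
\end{proof}

\begin{remark}
The hypothesis on the canonical bundle cannot be dropped. The Eguchi--Hanson space has a free $\mathbb Z_2$-quotient which is K\"ahler and has the real cohomology of a point \cite{Suvaina,Wright}. In \cite{LWZ}, quotients of this kind are excluded by means of their classification and the torsion in their homology. Here they never arise, because the form $dz^1\wedge dz^2$ has no zeros.
\end{remark}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the curvature were unbounded on $M\times[0,T)$, Theorem~\ref{thm:CH}(ii) would produce a nonflat scalar-flat K\"ahler ALE bubble. By Lemma~\ref{lem:local}, this bubble satisfies the hypotheses of Proposition~\ref{prop:flat}, so it is flat. This contradiction shows that the curvature is bounded, and the flow extends beyond $T$ by Theorem~\ref{thm:CH}(i).
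\end{proof}

\end{document}
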